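Claude

*Autonomous unpublished manuscript*

UDC 519.21

# Thresholds of site percolation models with Minkowski neighbourhoods on $n$-dimensional square lattices

**Abstract.** We study how the site percolation threshold on $\mathbb Z^n$, $n\ge2$, depends on the radius and the Minkowski exponent $\pi$ of the neighbourhood. For the Moore neighbourhood of radius $R$, the normalised threshold differs from its continuum limit by $O(R^{-2})$. This disproves the conjecture that the convergence has the universal exponent $3/2$. We obtain rates better than first order for all Minkowski balls and for anisotropic models with Minkowski weights. At every fixed radius, a nontrivial threshold of the weighted model decreases strictly in $\pi$.

**Keywords:** site percolation, square lattice, Minkowski distance, continuum limit, pivotal points.

**Contents**

1. Introduction
2. General definitions
3. Isotropic clusters with an $(R,\infty)$-neighbourhood
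4. Isotropic clusters with an $(\varepsilon,\pi)$-neighbourhood
5. Anisotropic clusters with an $(R,\pi)$-neighbourhood
6. Anisotropic clusters with a neighbourhood of fixed radius
7. Conclusion

## 1. Introduction

The lattice model of Broadbent and Hammersley [1] and the continuum model of Gilbert [2] are linked by lattice models with large neighbourhoods, whose study goes back to Domb and Dalton [3]. Moskalev [4] arranged isotropic and anisotropic site models of unit radius into a hierarchy, in which the probability of entering a site is divided by the Minkowski distance to it. From simulated clusters he concluded that the isotropic threshold falls as the Minkowski exponent grows. Numerical estimates in the plane followed in [5].

When the radius $R$ grows, the threshold multiplied by the size of the neighbourhood approaches a continuum threshold; see Xun, Hao and Ziff [6]. For a convex neighbourhood, comparison with a slightly smaller and a slightly larger continuum model gives the error $O(R^{-1})$. We know of no better rigorous bound. On numerical evidence, Koza, Kondrat and Suszczyński [7] and Koza and Poła [8] conjectured that for cubes the error has the exponent $3/2$ in every dimension. Zhang et al. [9] recently used this exponent to extrapolate thresholds of cubic neighbourhoods in three dimensions.

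We prove that the exponent for cubes is at least $2$ (Theorem 1 and its corollary). The same method removes the first-order error for all Minkowski balls (Theorem 2), and for the whole hierarchy of [4] extended to radius $R$ (Theorem 3). Theorem 4 proves the monotonicity observed in [4] in a strict, quantitative form, for any dimension, radius and anisotropy.

We compare thresholds by differential inequalities. This method is due to Aizenman and Grimmett [10], and was used in the continuum by Franceschetti, Penrose and Rosoman [11]. Its geometric step is delicate for site models, as Balister, Bollobás and Riordan [12] showed. The new ingredients are a regularity estimate for pivotal probabilities, which makes first-order rounding errors cancel, and a rerouting argument for directed paths.

## 2. General definitions

Let $n\ge2$. For $0<\pi<\infty$ put $\rho_\pi(v)=(\sum_i|v_i|^\pi)^{1/\pi}$, and put $\rho_\infty(v)=\|v\|=\max_i|v_i|$. The volume of a set $K$ is $|K|$.

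Give the sites $y\in\mathbb Z^n$ independent weights $u_y$, uniform on $(0,1)$. For a finitely supported $W:\mathbb Z^n\to[0,1]$ and $p\in[0,1]$, draw an arrow $x\to y$ when
$$u_y<p\,W(y-x).$$
The cluster is the set of sites reachable from the origin along arrows. The threshold $p_c(W)$ is the infimum of those $p$ for which the cluster is infinite with positive probability. It equals $1$ if there are none. We consider two families.

a) *Minkowski balls.* Here $W=\mathbf 1\{\rho_\pi\le\varepsilon\}$, and the model is ordinary site percolation. We write $p_c(\varepsilon,\pi)$ for its threshold and $z(\varepsilon,\pi)$ for the number of lattice points in the ball, including the centre.

b) *Weighted Moore neighbourhoods.* Fix a vector $\alpha$ of $2n$ numbers $\alpha_i^\pm\in(0,1]$. Put $\omega_\pi(0)=1$ and
$$\omega_\pi(v)=\frac{\sum_i\alpha_i^{\operatorname{sgn}v_i}|v_i|}{\rho_1(v)}\cdot\frac{\|v\|}{\rho_\pi(v)},\qquad v\ne0. \tag{1}$$
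For an integer $R\ge1$ take $W=\omega_\pi\mathbf 1\{\|v\|\le R\}$, with threshold $p_c(R,\pi,\alpha)$. For $R=1$ this is the most general model of [4]: the axial probabilities are averaged over the nonzero coordinates of a step and divided by its length. Formula (1) is our extension of that model to $R>1$.

For a measurable $w:\mathbb R^n\to[0,1]$ with bounded support, the continuum model consists of a Poisson process of intensity $\lambda$, independent uniform weights, and arrows $x\to y$ when $u_y<w(y-x)$. Its threshold $\lambda_c(w)$ is the infimum of those $\lambda$ for which an infinite self-avoiding directed path exists with positive probability. In particular, $\eta_c=\lambda_c(\mathbf 1\{\|v\|\le1\})$ is the threshold of overlapping aligned unit cubes.

## 3. Isotropic clusters with an $(R,\infty)$-neighbourhood

We begin with the unweighted Moore neighbourhood.

**Theorem 1.** *As the integer $R$ tends to infinity,*
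$$(2R+1)^n\,p_c(R,\infty)=2^n\eta_c+O(R^{-2}).$$

This follows from a general comparison that will also serve for the other models.

Fix an integer $M\ge1$ and a mesh $0<a\le1/(4M)$. Divide $\mathbb R^n$ into *cells* $am+[-a/2,a/2)^n$, $m\in\mathbb Z^n$, and let $[v]$ be the centre of the cell containing $v$. A pair of measurable functions $w,\tilde w:\mathbb R^n\to[0,1]$, with $\tilde w$ constant on cells, is *admissible* if:

- **(A1)** both vanish for $\|v\|>2$ and are at least $1/M$ for $\|v\|\le1/M$;
- **(A2)** for every $u\ge0$, each of $\{w>u\}$ and $\{\tilde w>u\}$ meets every line parallel to a coordinate axis in at most $M$ intervals;
- **(A3)** $\int|\tilde w-w|\le Ma$.

In this section $C$ denotes constants depending only on $n$ and $M$. Changing one coordinate at a time, we obtain from (A2)
$$\int|f(v+h)-f(v)|\,dv\le C\|h\|\qquad\text{for }f=\mathbf 1\{w>u\}\text{ or }\mathbf 1\{\tilde w>u\}. \tag{2}$$
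Suppose that $w$ satisfies (A1) and (A2) and vanishes for $\|v\|>1$. Rounding one coordinate at a time shows in the same way that $(w,w([\cdot]))$ is admissible for all small $a$, with a larger $M$.

Let $\mu$ be the measure on $(0,1]$ given by $\mu(I)=|\{w\in I\}|+|\{\tilde w\in I\}|$. Its mass is at most $2\cdot4^n$. A *test function* is a measurable $g:[-2,2]^n\times[0,1]\to[0,1]$ such that
$$|g(v,u)-g(v',u)|\le\|v-v'\|+a,\qquad |g(v,u)-g(v,u')|\le\mu((u,u'])\quad(u<u'). \tag{3}$$
Define the discrepancy, with the supremum over test functions, by
$$\delta=\sup_g\left|\iint\big(\mathbf 1\{u<\tilde w(v)\}-\mathbf 1\{u<w(v)\}\big)\,g(v,u)\,du\,dv\right|.$$

**Proposition.** *Let $(w,\tilde w)$ be admissible and let $W(m)=\tilde w(am)$. Then*
$$|a^{-n}p_c(W)-\lambda_c(w)|\le C(a^2+\delta).$$

The proof has five steps.

**a) Interpolation.** Put $W_0(x,y)=w(y-x)$ and $W_1(x,y)=\tilde w([y]-[x])$. Note that $W_1(x,y)=\tilde w(y-[x])$, and that this equals $\tilde w([y]-x)$ for almost every $x$.

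Let $\mathcal P$ be the weighted Poisson process of intensity $\lambda$. Independently for each ordered pair of points, choose $i=1$ with probability $t$ and $i=0$ otherwise. Draw $x\to y$ if $u_y<W_i(x,y)$. All arrows have length at most $3$. Let $\lambda_0=\lambda_c(w)$ and $\lambda_1$ be the thresholds at $t=0$ and $t=1$.

Tile $\mathbb R^n$ by the *small cubes* of the grid $(4M)^{-1}\mathbb Z^n$. By (A1), a point of weight below $1/M$ receives an arrow from every point in the same or a touching small cube. Comparison with nearest-neighbour site percolation therefore gives $\lambda_0,\lambda_1\le\lambda_+$, where $\lambda_+$ depends only on $n$ and $M$. Counting paths gives $\lambda_0,\lambda_1\ge4^{-n}$. From now on $\lambda\in[4^{-n},\lambda_++2]$.

Give each point a second independent uniform mark $s_x$. Call $x$ a *source* if $s_x<1-\|x\|$, and a *sink* if $s_x<\|x\|-L$. Let $A$ be the event that a directed path leads from a source to a sink, and put $\Theta_L(\lambda,t)=\mathbb P(A)$. For $i=0,1$, the threshold $\lambda_i$ is the infimum of the $\lambda$ with $\lim_{L\to\infty}\Theta_L(\lambda,i)>0$.

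The event $A$ depends only on the points of norm at most $L+4$. Conditioning on their number shows that $\Theta_L$ is continuously differentiable. Russo's formula and the Mecke equation [13] give
$$\partial_\lambda\Theta_L=\int\Pi(z)\,dz,\qquad \Pi(z)=\mathbb P(A\text{ fails in }\mathcal P\text{ and holds in }\mathcal P+z),$$
$$\partial_t\Theta_L=\lambda^2\iiint\big(\mathbf 1\{u<W_1(x,y)\}-\mathbf 1\{u<W_0(x,y)\}\big)\,\gamma(x,y,u)\,du\,dx\,dy. \tag{4}$$
Added points receive fresh independent marks and choices. The function $\gamma(x,y,u)$ is the probability that, in $\mathcal P+x+y$ with $u_y=u$, the arrow $x\to y$ is *pivotal*: $A$ holds if it is inserted and fails if it is deleted.

**b) Pivotal boxes.** For $j\in\mathbb Z^n$ let $B_j\subset B_j'$ be the cubes of radii $8$ and $11$ centred at $j$. Let $\mathcal P_j$ be the configuration with the points of $B_j$ removed. Let $D_j$ be the event that:

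1. $A$ fails in $\mathcal P_j$;
2. $B_j$ meets $\{\|z\|<1\}$, or some point of $\mathcal P_j\cap B_j'$ is reachable from a source in $\mathcal P_j$;
3. $B_j$ meets $\{\|z\|>L\}$, or some point of $\mathcal P_j\cap B_j'$ reaches a sink in $\mathcal P_j$.

Put $Q_j=\mathbb P(D_j)$.

**Lemma 1.** $\sum_jQ_j\le C\,\partial_\lambda\Theta_L$.

*Proof.* Call a point *good* if $u_x<1/M$ and $s_x<1/2$. Start from $\mathcal P^0=\mathcal P_j$ and visit the $K\le C$ small cubes of $B_j'$ in turn. Whenever a cube has no good point, add an independent good point uniformly distributed in it. This produces $\mathcal P^1,\dots,\mathcal P^K$.

Each $\mathcal P^i$ has a law of density at most $C$ with respect to that of $\mathcal P$. Indeed, only boundedly many cubes are altered, and in each of them only the probabilities of having no point or exactly one good point are inflated. Consequently, for each $i$,
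$$\mathbb P(A\text{ fails in }\mathcal P^{i-1}\text{ and holds in }\mathcal P^i)\le C\int_{B_j'}\Pi. \tag{5}$$

Under condition 2, all good points of $\mathcal P^K\cap B_j'$ are reachable from a source. If $B_j$ meets $\{\|z\|>L\}$, one of them is a sink. On $D_j$, the event $A$ then fails in $\mathcal P^0$ and holds in $\mathcal P^K$, so (5) gives $Q_j\le C\int_{B_j'}\Pi$.

Otherwise, on $D_j$ some $z\in\mathcal P_j\cap B_j'$ reaches a sink. By condition 1, the path in condition 2 avoids $z$. The Mecke equation gives
$$Q_j\le\lambda\int_{B_j'\setminus B_j}\mathbb P(\mathcal P_j\text{ satisfies 1 and 2, and }z\text{ reaches a sink in }\mathcal P_j+z)\,dz .$$
This event does not depend on $u_z$, so we may require $u_z<1/M$ at the cost of a factor $M$. Then $A$ fails in $\mathcal P^0$ and holds in $\mathcal P^K+z$. Hence $A$ is created either at one of the $K$ steps or by the final addition of $z$. By (5) and the density bound for $\mathcal P^K$, again $Q_j\le C\int_{B_j'}\Pi$. Summing over $j$ proves the lemma. ∎

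**c) Regularity of pivotal probabilities.**

**Lemma 2.** *Let $x,x'$ lie within distance $1$ of $j$, and $y,y'$ within distance $5$ of $j$. Then $\gamma(x,y,u)\le Q_j$, and for $u<u'$*
$$|\gamma(x,y,u)-\gamma(x',y',u)|\le CQ_j\big(\|x-x'\|+\|y-y'\|+a\big),$$
$$|\gamma(x,y,u)-\gamma(x,y,u')|\le CQ_j\,\mu((u,u']).$$

*Proof.* Suppose that $x\to y$ is pivotal. Then $A$ fails in $\mathcal P_j$. The first and last visits to $B_j$ of a path realising $A$ give conditions 2 and 3. So $D_j$ occurs, which proves the first bound.

The reverse arrow $y\to x$ does not affect pivotality. A self-avoiding path cannot use both arrows. Also, if $y$ reaches a sink, a path that has arrived at $y$ has no need of $y\to x$.

Couple the models for $(x,y)$ and $(x',y')$ using the same $\mathcal P$, marks and choices. The two pivotality events coincide unless one of the following happens:

- an added point changes its status as a source or a sink;
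- an arrow between an added point and a point of $\mathcal P$ changes.

Call this exceptional event $E$. By (2), the two expressions for $W_1$, and a first-moment bound,
$$\mathbb P(E)\le C(\|x-x'\|+\|y-y'\|+a).$$
All possible neighbours of the added points lie in $B_j$, so $E$ is independent of $D_j$. Both pivotality events are contained in $D_j$. Their probabilities therefore differ by at most $Q_j\mathbb P(E)$.

For the last bound, change only $u_y$. An arrow can change only if $W_0(z,y)$ or $W_1(z,y)$ belongs to $(u,u']$ for some $z\in\mathcal P$. This event has probability at most $\lambda\mu((u,u'])$ and is again independent of $D_j$. ∎

**d) Cancellation.** Let $Z_j$ be the union of the cells with centres in $j+[-1/2,1/2)^n$. We estimate the part of (4) with $x\in Z_j$. For fixed $u$ put $f=\mathbf 1\{\tilde w>u\}$ and $f_0=\mathbf 1\{w>u\}$. The difference of indicators in (4) equals
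$$\big(f(y-[x])-f(y-x)\big)+\big(f(y-x)-f_0(y-x)\big).$$
By Lemma 2, $(v,u)\mapsto\gamma(x,x+v,u)$ is $CQ_j$ times a test function. So the second term contributes at most $CQ_j\delta$.

In the first term write $x=X+\xi$ with $X=[x]$. By (2) and Lemma 2, replacing $\gamma(x,y,u)$ by $\gamma(X,y,u)$ costs at most $CQ_ja^2$. With $G(v)=\gamma(X,X+v,u)$, the integral over $y$ becomes
$$I(\xi)=\int\big(f(v)-f(v-\xi)\big)G(v)\,dv .$$
A change of variable in $I(-\xi)$ gives
$$I(\xi)+I(-\xi)=\int\big(f(v)-f(v-\xi)\big)\big(G(v)-G(v-\xi)\big)\,dv .$$
By (2) and Lemma 2, this is at most $CQ_ja^2$ in absolute value. Since $\xi$ ranges over a symmetric cube, the first term contributes at most $CQ_ja^2$.

Summing over $j$ and applying Lemma 1, we obtain, uniformly in $L$,
$$|\partial_t\Theta_L|\le\Delta\,\partial_\lambda\Theta_L,\qquad\Delta=C(a^2+\delta).$$
If $\Delta\le1$ and $4^{-n}\le\lambda\le\lambda_++1$, both $\Theta_L(\lambda+\Delta t,t)$ and $\Theta_L(\lambda+\Delta t,1-t)$ are nondecreasing in $t$. Letting $L\to\infty$ gives $|\lambda_1-\lambda_0|\le\Delta$. If $\Delta>1$, then trivially $|\lambda_1-\lambda_0|\le\lambda_+\Delta$.

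**e) Return to the lattice.** At $t=1$, all points of a cell have the same outgoing arrows. A cell can be entered exactly when its point of least weight can. That weight is below $s\in[0,1]$ with probability $1-e^{-qs}$, where $q=\lambda a^n$. Thus the cells form the lattice model with the rule $u_y<1-e^{-qW(y-x)}$.

For $0\le W\le1$ we have $(1-e^{-q})W\le1-e^{-qW}\le qW$. Hence
$$1-\exp(-a^n\lambda_1)\le p_c(W)\le a^n\lambda_1 .$$
So $a^{-n}p_c(W)=\lambda_1+O(a^n)$. Since $n\ge2$, the Proposition follows. ∎

*Proof of Theorem 1.* Take $w=\mathbf 1\{\|v\|\le1\}$, $a=2/(2R+1)$ and $\tilde w=w([\cdot])$. Up to a null set the cube is a union of cells, so $\delta=0$. ∎

In the model of [7, 8], lattice cubes of side $k$ are placed independently with probability $p$. Two cubes are joined if they overlap or share part of an $(n-1)$-dimensional face. Let $p_k$ be the threshold and $\varphi_k=1-(1-p_k)^{k^n}$ the critical covered fraction. Equation (11) of [8] conjectures that
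$$1-\varphi_k-\exp\!\big(-\eta_c(2k)^n/z_k\big),\qquad z_k=(2k-1)^{n-1}(2k+2n-1), \tag{6}$$
is asymptotically proportional to $k^{-3/2}$.

**Corollary.** *For every $n\ge2$, the quantity (6) is $O(k^{-2})$. In particular, the conjectured exponent $3/2$ is false.*

*Proof.* The neighbourhood consists of the $z_k$ vectors $m$ with $\|m\|\le k$ and at most one coordinate equal to $\pm k$. It differs from the Moore neighbourhood of radius $k$ in $O(k^{n-2})$ sites. Apply the Proposition with the same $w$ as above and $a=2/(2k+1)$. Now $\delta\le\int|\tilde w-w|=O(k^{-2})$, so $z_kp_k=2^n\eta_c+O(k^{-2})$. Finally, $1-\varphi_k=\exp(-k^np_k+O(k^{-n}))$. ∎

## 4. Isotropic clusters with an $(\varepsilon,\pi)$-neighbourhood

Now let the neighbourhood be a dilate of $K=\{\rho_\pi\le1\}$. Put $\kappa=1$ for $\pi\in\{1,\infty\}$, and $\kappa=\min(1/3,\pi,1/\pi)$ otherwise.

**Theorem 2.** *For every $0<\pi\le\infty$, as $\varepsilon\to\infty$,*
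$$z(\varepsilon,\pi)\,p_c(\varepsilon,\pi)=|K|\,\lambda_c(\mathbf 1_K)+O(\varepsilon^{-1-\kappa}).$$

The proof adapts the classical method of counting lattice points under Lamé curves. Write $\psi(s)=s-\lfloor s\rfloor-1/2$. We use van der Corput's estimate [14]: if $H$ is twice continuously differentiable on an interval of length $N$, and $\varrho\le|H''|\le A\varrho$ there, then the sum over the integers of the interval satisfies
$$\sum_m\psi(H(m))=O_A\big(N\varrho^{1/3}+\varrho^{-1/2}+1\big). \tag{7}$$

*Proof.* The case $\pi=\infty$ is Theorem 1. If $\pi=1$, replace $\varepsilon$ by $\lfloor\varepsilon\rfloor+1/2$, which does not change the neighbourhood.

Take $a=1/\varepsilon$, $w=\mathbf 1_K$ and $\tilde w=w([\cdot])$. Each line parallel to an axis meets $K$ in at most one interval, so the pair is admissible. The test function $g=1$ gives $|a^nz-|K||\le\delta$. It therefore suffices to prove $\delta=O(a^{1+\kappa})$. Constants may now depend on $\pi$.

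Given a test function $g$, put $G(v)=\int_0^1g(v,u)\,du$. Let $v^{(j)}$ be $v$ with its first $j$ coordinates rounded. The integral defining $\delta$ is $\sum_{j=1}^nJ_j$, where
$$J_j=\int\big(\mathbf 1_K(v^{(j)})-\mathbf 1_K(v^{(j-1)})\big)G(v)\,dv .$$

Fix the coordinates $v'$ other than $v_j$. The condition $v^{(j-1)}\in K$ defines either the empty set or an interval $|v_j|\le h(v')$. Rounding $v_j$ changes the half-length of this interval to $a(\lfloor h/a\rfloor+1/2)=h-a\psi(h/a)$. By (3),
$$J_j=-a\int\psi(h/a)\,G^*(v')\,dv'+O(a^2),\qquad G^*(v')=G(h,v')+G(-h,v'), \tag{8}$$
where the integral is over the nonempty sections.

Suppose first that $\pi=1$. For $j=n$, the number $h/a$ is a half-integer and $\psi(h/a)=0$. For $j<n$, integrate first in $v_n$. On each side of $v_n=0$, the function $\psi(h/a)$ has period $a$ and mean zero, while $G^*$ varies by $O(a)$ over a period. The integral in (8) is thus $O(a)$, and $\delta=O(a^2)$.

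Now let $\pi\ne1$ and choose $i\ne j$. Write $v_i=a(m+\theta)$ with $m\in\mathbb Z$ and $-1/2\le\theta<1/2$. Fix $\theta$ and the remaining coordinates. Then
$$h/a=H(m+\theta'),\qquad H(s)=(T^\pi-|s|^\pi)^{1/\pi},$$
where $T\le\varepsilon$, and $\theta'$ is $0$ if $i<j$ and $\theta$ if $i>j$.

Since $h$ is unimodal in $m$, (3) shows that $G^*$ has bounded total variation in $m$. Summation by parts in (8) gives $|J_j|\le Ca^2(S+1)$. Here $S$ is the supremum of $|\sum_m\psi(H(m+\theta'))|$ over all $T\le\varepsilon$, all $\theta'$, and all subintervals of $[-T,T]$.

We may assume $T\ge1$. For $0<s<T$,
$$H''(s)=(1-\pi)\,T^\pi s^{\pi-2}(T^\pi-s^\pi)^{1/\pi-2}.$$
Split $[0,T/2]$ dyadically by distance from $0$, and $[T/2,T]$ dyadically by distance from $T$. On a piece at distance of order $\sigma T$ from its endpoint, $|H''|$ has order $\sigma^{q-2}/T$, where $q=\pi$ or $q=1/\pi$ respectively. By (7), this piece contributes
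$$O\big(T^{2/3}\sigma^{(q+1)/3}+T^{1/2}\sigma^{1-q/2}+1\big).$$
Use this bound for $\sigma\ge T^{-\kappa}$, and the trivial bound $O(T^{1-\kappa})$ for the remaining terms. Since $\kappa\le1/3$ and $\kappa\le1/q$, the total is $O(T^{1-\kappa})$. Negative $s$ is treated symmetrically. Hence $S=O(\varepsilon^{1-\kappa})$ and $\delta=O(a^{1+\kappa})$. ∎

## 5. Anisotropic clusters with an $(R,\pi)$-neighbourhood

We turn to the weights (1), for which the arrows are in general not symmetric. Put $w=\omega_\pi\mathbf 1\{\|v\|\le1\}$ and $\beta=\min(\pi,1)$.

**Theorem 3.** *For every $\alpha$ and $0<\pi\le\infty$, as $R\to\infty$,*
$$(R+\tfrac12)^n\,p_c(R,\pi,\alpha)=\lambda_c(w)+O(R^{-1-\beta}),$$
*except that for $n=2$ and $\pi\ge1$ the error is $O(R^{-2}\log R)$.*

*Proof.* Take $a=2/(2R+1)$ and $\tilde w=w([\cdot])$. Since $\omega_\pi$ is homogeneous of degree zero, $\tilde w(am)$ is the required lattice weight. Condition (A1) holds because $\omega_\pi\ge n^{-1/\pi}\min\alpha_i^\pm$. Constants may now depend on $\pi$ and $\alpha$.

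*The weight on a line.* Consider a line in direction $j$ whose other coordinates have maximum norm $r$. If $r=0$, then $\omega_\pi$ is constant on each half-line. If $r>0$, then on each half-line $\omega_\pi=\phi(|v_j|/r)$, where
$$\phi(s)=\frac{A+\alpha_j^\pm s}{B+s}\cdot\frac{\max(1,s)}{(D+s^\pi)^{1/\pi}},\qquad 0<A\le B,\quad 1\le B,D\le n-1 .$$
For $\pi=\infty$ the second factor is $1$, and $\phi$ is monotone.

For finite $\pi$, clear the denominators in $\phi'/\phi$. On $(0,1)$ the result is a linear combination of $s,s^\pi,s^{\pi+1},s^{\pi+2}$. On $(1,\infty)$ it is a linear combination of $1,s,s^2,s^{\pi+1}$. By Descartes' rule for real exponents, each combination vanishes identically or has at most three positive zeros. So $\phi$ has boundedly many intervals of monotonicity, and (A2) holds.

For finite $\pi$, differentiation gives
$$|\phi'|\le Cs^{\beta-1},\qquad|\phi''|\le C(1+|\pi-1|s^{\pi-2})\qquad(0<s<1),$$
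$$|\phi'|\le Cs^{-1-\beta},\qquad|\phi''|\le Cs^{-2-\beta}\qquad(s>1).$$
Therefore, for $0<\sigma\le1$,
$$|\phi(\sigma)-\phi(0)|\le C\sigma^\beta,\qquad\sup_{[\sigma,\infty)}|\phi'|+\operatorname{Var}_{[\sigma,\infty)}\phi'\le C\sigma^{\beta-1}. \tag{9}$$
These two bounds also hold for $\pi=\infty$.

*Reduction to the midpoint rule.* By (3) and (A3), replacing a test function $g(v,u)$ by $g([v],u)$ costs $O(a^2)$. For each cell centre $V$, (3) also gives a function $\chi_V$ with $|\chi_V|\le1$ and
$$g(V,u)=g(V,0)+\int_{(0,u]}\chi_V\,d\mu .$$
Integrating in $u$,
$$\int_0^sg(V,u)\,du=g(V,0)\,s+\int\chi_V(b)\,(s-b)_+\,\mu(db).$$
With $f_b=(w-b)_+$, it follows that
$$\delta\le Ca^2+C\sup_{b\ge0}\sum_V\left|\int_{\text{cell of }V}\big(f_b(V)-f_b(v)\big)\,dv\right|. \tag{10}$$
Only cells inside the cube $\|v\|\le1$ contribute, because this cube is a union of cells up to a null set.

*The midpoint error.* Round the coordinates one at a time, as in Section 4. The sum in (10) is at most a sum of $n$ integrals over lines parallel to the axes. The integrand is the sum of the absolute midpoint errors of $f_b$ on the intervals of length $a$ along the line. It is always $O(a)$, by (A2).

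Suppose that the line has $r\ge a$. By (9), the central interval contributes $O(a(a/r)^\beta)$. On any other interval the error is at most $a^2$ times the variation of $f_b'$ there. Outside the central interval, (A2) and (9) bound the total variation of $f_b'=w'\mathbf 1\{w>b\}$ by $Cr^{-1}(a/r)^{\beta-1}$. The whole line thus contributes $O(a(a/r)^\beta)$.

The transversal positions with $r\le r_0$ have measure $O((r_0+a)^{n-1})$, whether or not some of their coordinates are rounded. Summing over dyadic $r\in[a,1]$ gives
$$\delta\le Ca^2+Ca^{1+\beta}\sum_r r^{\,n-1-\beta}.$$
The last sum is bounded unless $n=2$ and $\beta=1$, when it is $O(\log(1/a))$. The Proposition completes the proof. ∎

## 6. Anisotropic clusters with a neighbourhood of fixed radius

Fix $R\ge1$ and $\alpha$, and abbreviate $p_c(R,\pi,\alpha)$ to $p_c(\pi)$. Let $\mathcal N=\{v\in\mathbb Z^n:0<\|v\|\le R\}$. Two sites are *neighbours* if their difference lies in $\mathcal N$. A vector is *axial* if it has exactly one nonzero coordinate.

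**Theorem 4.** *Suppose that $p_c(\pi_0)<1$ for some $\pi_0>0$. There is $c>0$ such that, for $\pi_0\le\pi<\pi'\le\infty$,*
$$0<c\min_{v\in\mathcal N\text{ non-axial}}\big(\omega_{\pi'}(v)-\omega_\pi(v)\big)\le p_c(\pi)-p_c(\pi')\le\Big(\frac1\pi-\frac1{\pi'}\Big)\ln n .$$
*For $R=1$, the difference $p_c(\pi)-p_c(\pi')$ is therefore bounded above and below by positive multiples of $1/\pi-1/\pi'$.*

In the isotropic case $\alpha_i^\pm=1$ the hypothesis holds for every $\pi_0$, by comparison with nearest-neighbour percolation. For any $\alpha$ it holds for large $R$, by Theorem 3.

For the proof, allow arbitrary parameters $t_v\in(c_0,1-c_0)$, $v\in\mathcal N$, with arrows $x\to y$ when $u_y<t_{y-x}$. Let $A$ now be the event that the origin reaches a site of norm greater than $L$, where $L\ge5R$. Its probability $\theta_L(t)$ is continuous in $t$. It is a polynomial on each region where the $t_v$ have a fixed strict order, and there
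$$\frac{\partial\theta_L}{\partial t_v}=\sum_y\mathbb P(E_{y,v}).$$
Here $E_{y,v}$ is the event that the arrow $y-v\to y$ is pivotal for $A$ when $u_y$ is set equal to $t_v$.

**Lemma 3.** *There is $C_1=C_1(n,R,c_0)\ge1$ such that, when the $t_v$ are distinct,*
$$\sum_{v\in\mathcal N}\frac{\partial\theta_L}{\partial t_v}\le C_1\sum_{v\text{ non-axial}}\frac{\partial\theta_L}{\partial t_v}.$$

*Proof.* To *close* a site is to give it a weight above $1-c_0$. To *open* it is to give it a weight below $c_0$. We turn any configuration in $E_{y_0,v}$ into one in $E_{y,v'}$, with $v'$ non-axial, by changes near $y_0$.

**a) Thinning.** Open $y_0$, and let $\Lambda$ be the cube of radius $14R$ centred at $y_0$. Visit the sites of $\Lambda\setminus\{0\}$ in turn, closing each one if $A$ survives. Let $S$ be the set of sites of $\Lambda$ that remain, including the origin if it lies in $\Lambda$. Then $y_0\in S$, and closing any site of $S\setminus\{0\}$ destroys $A$.

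Fix a self-avoiding path $\Gamma$ realising $A$. Its sites in $\Lambda$ are exactly those of $S$, and we order $S$ along $\Gamma$. Choose $q_0\in S$ with $\|q_0\|>4R$ and $\|q_0-y_0\|\le9R$. One may take $y_0$ if $\|y_0\|>4R$, and otherwise the first site of $\Gamma$ of norm greater than $4R$.

Call a site *central* if it is within $4R$ of $q_0$. A central site is not the origin, and all its neighbours lie in $\Lambda$. For a central $y$, let $F(y)$ be its earliest neighbour in $S$, if it has one. If $y\in S$, then $F(y)$ exists and precedes $y$.

Call a central site $y$ *suitable* in either of two cases:

- (i) $y\in S$, in which case we put $z=y$;
- (ii) $y\notin S$, and $y$ has a central neighbour $z\in S$ with $F(z)$ later than $F(y)$.

**b) A suitable site gives a pivotal arrow.** Put $x=F(y)$. Close the sites of $S$ strictly between $x$ and $z$. In case (ii), also open $z$. We claim that the resulting configuration lies in $E_{y,y-x}$.

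With the arrow $x\to y$ inserted, $A$ holds. Follow $\Gamma$ to $x$, pass through $y$ to $z$, and continue along $\Gamma$.

Suppose that some path realises $A$ without this arrow. Let $q$ be its first site that is either $y$ or a site of $S$ later than $x$. All sites before $q$ have unchanged weights. There are four possibilities.

- There is no such $q$. Then the path avoids $z$ in the thinned configuration, which is impossible.
- $q=y$. The preceding site is a neighbour of $y$ in $S$ no later than $x$. It is therefore $x$, and the deleted arrow was used.
- $q=z\ne y$. Then $z$ has a neighbour in $S$ no later than $x$, contrary to (ii).
- $q$ is later than $z$. Continuing from $q$ along $\Gamma$ again avoids $z$ in the thinned configuration.

Each possibility is contradictory, which proves the claim.

**c) Some suitable $y$ has $y-F(y)$ non-axial.** Suppose not. Put $q_{i+1}=F(q_i)$ for $i=0,1,2$. These three steps are axial. For $i=0,1$, the site $q_{i+2}$ precedes $F(q_i)$, so it is not a neighbour of $q_i$. Two steps along different axes would make it one. Hence $q_0,\dots,q_3$ lie on a line parallel to an axis. Let $e$ be a unit vector along another axis.

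For $i=1,2$ put $y_i=q_i+e$ and $x_i=F(y_i)$. The site $y_i$ is a neighbour of both $q_{i-1}$ and $q_{i+1}$. Thus $x_i$ is no later than $q_{i+1}$, and hence earlier than $F(q_{i-1})=q_i$. So $y_i$ is suitable, with $z=q_{i-1}$ if $y_i\notin S$. By assumption, $y_i-x_i$ is axial.

It follows that $x_i\ne q_{i+1}$. Then $x_i$ precedes $F(q_i)$, so $\|x_i-q_i\|>R$. The only possibility is
$$x_i=q_i+(R+1)e .$$

The site $x_i$ is central and belongs to $S$, so $F(x_i)-x_i$ is axial too. Since $F(x_i)$ precedes $F(y_i)$, it is neither $y_i$ nor a neighbour of $y_i$. This forces
$$F(x_i)=x_i+\ell_ie,\qquad1\le\ell_i\le R .$$
Now $F(x_1)$ is a neighbour of $x_2$, and $F(x_2)$ is a neighbour of $x_1$. Each of $F(x_1)$ and $F(x_2)$ is therefore no later than the other, so they coincide. But they lie on different lines parallel to $e$, a contradiction.

**d) Counting.** For given $y_0$ there are boundedly many choices of $y$, $v'$, and the sites opened and closed. For each choice, resampling those weights in the prescribed ranges gives a law of density at most $c_0^{-|\Lambda|}$, where $|\Lambda|$ is the number of sites. Hence
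$$\mathbb P(E_{y_0,v})\le C\sum_{y\in\Lambda}\ \sum_{v'\text{ non-axial}}\mathbb P(E_{y,v'}).$$
Summing over $y_0$ and $v$ proves the lemma. ∎

*Proof of Theorem 4.* Hölder's inequality gives $\omega_\pi\le\omega_{\pi'}\le n^{1/\pi-1/\pi'}\omega_\pi$. So $p_c(\pi')\le p_c(\pi)\le n^{1/\pi-1/\pi'}p_c(\pi')$, which yields the upper bound.

For the lower bound, let $\Delta$ be the minimum in the statement. It is positive, because $\rho_\pi(v)$ decreases strictly in $\pi$ for non-axial $v$. Take $p$ with $p_c(\pi)<p<(1+p_c(\pi_0))/2$, and put $t=p\,\omega_\pi$. Counting paths gives $p\ge1/|\mathcal N|$. Hence all $t_v$ lie in $[2c_0,1-2c_0]$ for some $c_0>0$ independent of $p$, $\pi$ and $\pi'$.

Let $d_v=1$ for non-axial $v$ and $d_v=-1/C_1$ for axial $v$. By Lemma 3, $\theta_L$ is nondecreasing along segments in direction $d$. Segments lying in a hyperplane $t_v=t_{v'}$ are covered by a generic small translation and continuity.

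Put $h=c_1\Delta$, where $c_1=\tfrac12\min(c_0,1/|\mathcal N|)$. Then $\theta_L(t+hd)\ge\theta_L(t)$. Since $h(1+1/C_1)\le p\Delta$, we have coordinatewise
$$(p-h/C_1)\,\omega_{\pi'}\ge t+hd .$$
Letting $L\to\infty$ and then $p\downarrow p_c(\pi)$ gives $p_c(\pi')\le p_c(\pi)-c_1\Delta/C_1$.

For $R=1$, a non-axial weight is a positive constant times $k^{-1/\pi}$ with $2\le k\le n$. So $\Delta$ is at least a constant times $1/\pi-1/\pi'$ for $\pi\ge\pi_0$. ∎

## 7. Conclusion

The models above are all special cases of one comparison between lattice and continuum percolation. Rounding the points to a lattice of mesh $a$ changes a proportion of order $a$ of the arrows. Yet it moves the threshold by only $O(a^2)$, plus the discrepancy of the neighbourhood itself. In three dimensions the resulting errors are as follows.

| Neighbourhood of radius $R$ | Error of the normalised threshold |
|---|---|
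| Moore or von Neumann | $O(R^{-2})$ |
| Weighted Moore, any anisotropy, $\pi\ge1$ | $O(R^{-2})$ |
| Weighted Moore, any anisotropy, $\pi<1$ | $O(R^{-1-\pi})$ |
| Euclidean ball | $O(R^{-4/3})$ |

For cubic neighbourhoods the error is $O(z^{-2/3})$, so a term proportional to $z^{-1/2}$, as fitted in [9], cannot be present asymptotically. At unit radius, the isotropic threshold of [4] is continuous and strictly decreasing on $0<\pi\le\infty$, and it exceeds the Moore threshold by an amount of exact order $1/\pi$ as $\pi\to\infty$.

The rates in Theorems 1–3 are upper bounds; we have not proved matching lower bounds. We have also not evaluated the constants, so the results do not certify numerical estimates such as $p_c(1)\approx0.175$ in [4].

## References

1. S. R. Broadbent, J. M. Hammersley. Percolation processes I. *Proc. Cambridge Philos. Soc.* 53 (1957), 629–641.
2. E. N. Gilbert. Random plane networks. *J. SIAM* 9 (1961), 533–543.
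3. C. Domb, N. W. Dalton. Crystal statistics with long-range forces I. *Proc. Phys. Soc.* 89 (1966), 859–871.
4. P. V. Moskalev. The structure of site percolation models on three-dimensional square lattices. arXiv:1305.5479.
5. P. V. Moskalev. Estimates of threshold and strength of percolation clusters on square lattices with $(1,d)$-neighborhood. arXiv:1311.6748.
6. Z. Xun, D. Hao, R. M. Ziff. Site percolation on square and simple cubic lattices with extended neighborhoods and their continuum limit. arXiv:2010.02895.
7. Z. Koza, G. Kondrat, K. Suszczyński. Percolation of overlapping squares or cubes on a lattice. arXiv:1606.07969.
8. Z. Koza, J. Poła. From discrete to continuous percolation in dimensions 3 to 7. arXiv:1606.08050.
9. Z. Zhang, Y. Fan, Y. Yang, Y. Tu, Z. Xun. Extended-range percolation on lattices with cubic and non-compact neighborhoods in three dimensions. arXiv:2610.15441.
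10. M. Aizenman, G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991), 817–835.
11. M. Franceschetti, M. D. Penrose, T. Rosoman. Strict inequalities of critical values in continuum percolation. arXiv:1007.3322.
12. P. Balister, B. Bollobás, O. Riordan. Essential enhancements revisited. arXiv:1402.0834.
13. G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
14. E. Krätzel. *Lattice Points.* Kluwer, 1988.
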